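\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Twists in closed form\\ for solvable and mirabolic carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every skew solution $r$ of the classical Yang--Baxter equation with
a solvable carrier is quantized by a product of at most $(\operatorname{rank}r)^2$
exponentials. The exponents are elementary functions of commuting elements and are
computed by a finite recursion. For nilpotent carriers they are polynomials.
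We also quantize the generalized Jordanian $r$-matrix of $sl(N)$, whose carrier is
a maximal parabolic subalgebra, by an explicit finite chain for every $N$. In both
classes there are $r$-matrices which cannot be reached by successive twistings
of the form $\exp\{\hbar X\otimes Y\}$.
\end{abstract}

\section{Introduction}

By a theorem of Drinfeld \cite{D}, every skew solution of the classical
Yang--Baxter equation (CYBE) is the classical limit of a twist. The proof yields a
power series in the deformation parameter and no finite expression for it. The
basic noncommutative case where such an expression exists is the Jordanian twist
\cite{O,GGS},
\begin{equation}\label{jord}
\exp\{H\otimes\ln(1+\hbar E)\},\qquad [H,E]=E .
\end{equation}
It was extended in \cite{KLM}. Kulish, Lyakhovsky and del Olmo \cite{KLO} composed
the extended twists into chains for the series $A$, $B$ and $D$. Nonlinear changes
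of generators \cite{KL} then led to full chains for the orthogonal and symplectic
algebras \cite{KLS,AKL} and to Tolstoy's general scheme \cite{T}. These chains
quantize particular $r$-matrices, sums of extended Jordanian ones, all carried by
subalgebras of a Borel subalgebra. For some other classes of groups there are
integral formulas, see \cite{BBM,BGNT} and the references there.

Less is known about finite products outside Borel subalgebras. The main test case
is the generalized Jordanian $r$-matrix of Gerstenhaber and Giaquinto \cite{GG}.
Its carrier is the parabolic subalgebra of codimension $N-1$ in $sl(N)$, also
called mirabolic. Closed twists were found for $N=3$ \cite{LS} and $N=4$ \cite{S}.
For general $N$ the $R$-matrix in the vector representation is known \cite{EH}.
Kalmykov \cite{K} obtained the twist from the action of a projector on Whittaker
modules, and a unitary analogue is constructed in \cite{BGNT}.

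One would like to have a finite product of exponentials for every skew $r$-matrix.
We construct it for \emph{every} $r$-matrix with a solvable carrier
(Theorem~\ref{main}). No root system is used and the cocycle on the carrier is
arbitrary. The result covers the $r$-matrices of the chains above, all other skew
solutions in a Borel subalgebra of any simple Lie algebra, and all solutions with
unimodular carrier (such carriers are solvable \cite{C}). We also construct the
product for the generalized Jordanian $r$-matrix and all $N$
(Theorem~\ref{parab}). For arbitrary nonsolvable carriers the question remains open.

Section 2 fixes the meaning of ``closed form''. In Section 3 we attach a twist to
a Lagrangian subalgebra of the carrier. Section 4 adapts this construction to a
sequence of ideals, and in Section 5 the twist is factorized. The parabolic chains
are built in Section 6. Section 7 contains examples. It also shows that one
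property of the chains in \cite{KLO}, that each single exponential is a new
twisting, cannot be kept in general.

\section{Basic definitions}

Lie algebras are complex and finite-dimensional. A \emph{twist} is an element
$\F\in1+\hbar\,U(\fr g)^{\otimes2}[[\hbar]]$ such that
\begin{equation}\label{TE}
\F_{12}(\Delta\otimes\id)(\F)=\F_{23}(\id\otimes\Delta)(\F),\qquad
(\epsilon\otimes\id)\F=(\id\otimes\epsilon)\F=1 .
\end{equation}
Then $\F-\F_{21}=\hbar r+O(\hbar^2)$, where $r\in\Lambda^2\fr g$ solves the CYBE,
and we say that $\F$ \emph{quantizes} $r$. Write $r=\sum_{i=1}^nx_i\wedge y_i$ with
linearly independent $x_i,y_i$. Their span $\fr f$ is a subalgebra, the
\emph{carrier} of $r$. The skew form with $\omega(x_i,y_j)=\delta_{ij}$ and
$\omega(x_i,x_j)=\omega(y_i,y_j)=0$ is a 2-cocycle on $\fr f$, and every
nondegenerate 2-cocycle arises in this way \cite{D}. We put $U=U(\fr f)$ and write
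$\perp$ for orthogonal complements with respect to $\omega$.

A holomorphic germ at $0\in\C^m$ is \emph{elementary} if it is obtained from
polynomials by finitely many sums, products and operations $f\mapsto e^f$,
$f\mapsto\ln(1+f)$ with $f(0)=0$. This class is closed under composition,
differentiation and division by units. The \emph{elementary elements} form the
smallest subspace of $\hbar U[[\hbar]]$ with two properties: it contains
$\hbar\fr f$, and together with pairwise commuting $u_1,\dots,u_m$ it contains
$f(u_1,\dots,u_m)$ for each elementary $f$ with $f(0)=0$. An
\emph{elementary factor} is an element
\begin{equation}\label{factor}
\exp\{\hbar^{-1}f(u\otimes1,\,1\otimes u')\},
\end{equation}
where each of $u$, $u'$ is a finite family of pairwise commuting elementary
elements, and $f$ is elementary with $f(\cdot,0)=f(0,\cdot)=0$. The twist
(\ref{jord}) and the extension factors of \cite{KLM,KLO} are of this form.

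In all products $\prod$ the index increases from left to right.

\section{Twists from Lagrangian subalgebras}

The twist of this section describes the composition of intertwining operators, as
does the fusion operator of Etingof and Varchenko \cite{EV}; compare also
\cite{AL,K}. We need a version for a Lagrangian subalgebra $\fr p\subset\fr f$
which may have no complementary subalgebra.

Let $\hat{\fr f}=\fr f\oplus\C c$ be the central extension with bracket
$[a,a']+\omega(a,a')c$, and let $G,\hat G$ be the local groups of
$\fr f,\hat{\fr f}$. Subgroups are denoted by the capitals corresponding to their
Lie algebras, and a hat denotes the preimage in $\hat G$. Since $\fr p$ is
isotropic, $P$ is also a subgroup of $\hat G$. Put $X=G/P$, $\hat X=\hat G/P$, and
denote their base points by $o$. All spaces are germs, and sections preserve base
points. Identities involving points or group elements are identities of formal
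power series in their coordinates. In particular $g=\exp\sum s_ie_i\in G$ is
regarded as an element of $U[[s]]$.

A \emph{phase} is a holomorphic germ $\tau$ on $\hat X$ with
$\tau(e^{sc}\hat x)=\tau(\hat x)+s$, $\tau(o)=0$ and $d\tau_o(\fr f)=0$. For
$g\in\hat G$ and $\hat x$ over $x\in X$ put
\[
b(g,x)=\tau(g\hat x)-\tau(\hat x),\qquad \beta(g,x)=b(g,x)-b(g,o).
\]
The function $\beta$ depends only on the image of $g$ in $G$, and
\begin{equation}\label{cocycle}
b(gh,x)=b(g,hx)+b(h,x).
\end{equation}
Let $\OO$ be the algebra of formal functions on $X$, let $V=\OO[[\hbar]]$, and let
$I$ be the maximal ideal of $V$. The formula
$(\pi(g^{-1})f)(x)=f(gx)e^{-b(g,x)/\hbar}$ defines a representation of
$\hat{\fr f}$ on $V[\hbar^{-1}]$. It has the form
\[
\pi(a)=v_a+\hbar^{-1}\mu_a,\qquad
(v_af)(x)=\tfrac d{ds}f(e^{-sa}x)\big|_0,\qquad
\mu_a(x)=\tfrac d{ds}b(e^{sa},x)\big|_0 .
\]
Here $\mu_c=1$, and for $a,a'\in\fr f$
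\begin{equation}\label{mu}
\mu_a(o)=0,\qquad v_a\mu_{a'}-v_{a'}\mu_a=\mu_{[a,a']}+\omega(a,a').
\end{equation}

For $y\in\fr p$ the field $v_y$ vanishes at $o$, so $(v_a\mu_y)(o)=\omega(a,y)$.
Thus a basis $y_1,\dots,y_n$ of $\fr p$ gives coordinates $\mu_{y_i}$ on $X$. The
operator $\hbar\pi(y)$ maps $I^d$ to $I^{d+1}$, and modulo $\hbar$ it is
multiplication by $\mu_y$. Hence the elements
$\hbar^{k_0}(\hbar\pi(y_1))^{k_1}\cdots(\hbar\pi(y_n))^{k_n}1$ with $\sum k_i=d$
form a basis of $I^d/I^{d+1}$. Let $U'(\fr p)\subset U(\fr p)[[\hbar]]$ be the
algebra of power series in $\hbar$ and $\hbar\fr p$. We have shown that
$u\mapsto\pi(u)1$ is a bijection $U'(\fr p)\to V$. Denote its inverse by $\sigma$.
Then
\begin{equation}\label{sigma}
\sigma(\pi(y)f)=y\,\sigma(f),\quad \sigma(\mu_y)=\hbar y,\quad
\sigma(I^d)\subset\hbar^dU[[\hbar]],\quad \epsilon\sigma(f)=f(o).
\end{equation}

For $f\in V$ define a $U$-valued function on $X$ by
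\begin{equation}\label{Phi}
\Phi(f)(go)=g\,\sigma\big(f(g\,\cdot)\,e^{-\beta(g,\cdot)/\hbar}\big).
\end{equation}
The right side is unchanged under $g\mapsto gp$, $p\in P$, by (\ref{cocycle}) and
the first relation in (\ref{sigma}). As $\beta(1,x)=\beta(g,o)=0$, the third
relation shows that no negative powers of $\hbar$ occur, and that
$\Phi:V\to U\hat\otimes V$ preserves the $I$-adic filtration. From (\ref{cocycle})
we get
\begin{equation}\label{equiv}
\Phi(f)(gx)=g\,\Phi\big(f(g\,\cdot)e^{-\beta(g,\cdot)/\hbar}\big)(x)\;
e^{\beta(g,x)/\hbar},
\end{equation}
or, infinitesimally, $\Phi(\pi(a)f)=(a+\pi(a))\Phi(f)$ for $a\in\fr f$. Put
\[
\Theta=\Phi(1),\qquad J=(\id\otimes\sigma)\Theta\in U^{\otimes2}[[\hbar]].
\]

\begin{proposition}\label{fusion}
For every phase, $\F=J^{-1}$ is a twist which quantizes $r$.
\end{proposition}

\begin{proof}
The maps $f\mapsto(\id\otimes\Phi)\Phi(f)$ and
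$f\mapsto(\Delta\otimes\id)\Phi(f)\,J_{12}$ both intertwine $\pi(a)$ with
$\Delta(a)+\pi(a)$. Their values at $o$ therefore intertwine $\pi(y)$ with
$\Delta(y)$ for $y\in\fr p$. These values agree for $f=1$, hence for all $f$:
\begin{equation}\label{ato}
(\id\otimes\sigma)\Phi(f)=\Delta(\sigma f)\,J .
\end{equation}
Let $\Psi$ be the difference of the two maps. If all $\Psi(f)$ vanish at $o$ to
order $d\ge1$, then by the intertwining relation so do all $v_a\Psi(f)$. The $v_a$
span the tangent space, so all $\Psi(f)$ vanish to order $d+1$. Thus $\Psi=0$.
Apply $\id\otimes\id\otimes\sigma$ to $\Psi(1)$ and use (\ref{ato}). The result is
$(\id\otimes\Delta)(J)J_{23}=(\Delta\otimes\id)(J)J_{12}$, which is the inverse of
the twist equation. The normalization follows from $\Theta(o)=1$ and
$(\epsilon\otimes\id)\Theta=1$.

The space $\{a\in\fr f: d\mu_a(o)=0\}$ is a complement to $\fr p$, and it is
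isotropic by (\ref{mu}). Take its basis $x_i$ with $\omega(x_i,y_j)=\delta_{ij}$.
For $g=\exp\sum s_ix_i$ we have $\Theta(go)\equiv1+\sum s_ix_i$ and
$s_i\equiv-\mu_{y_i}$ modulo $I^2$. Hence
$\F=1+\hbar\sum x_i\otimes y_i+O(\hbar^2)$.
\end{proof}

This is not yet a closed formula, since $\sigma$ is defined as the inverse of an
operator on an infinite-dimensional space. We now choose $\fr p$ and $\tau$ so that
$\sigma$ becomes a substitution.

\section{Sequences of ideals}

Let $\fr f$ be solvable. By Lie's theorem it has ideals
$0=\fr k_0\subset\fr k_1\subset\dots\subset\fr k_{2n}=\fr f$ with $\dim\fr k_j=j$.
Following Vergne \cite{V}, \cite[\S1.12]{Dix}, put
\[
\fr z_j=\fr k_j\cap\fr k_j^\perp,\qquad \fr p_j=\fr z_1+\dots+\fr z_j,\qquad
\fr s_j=\fr z_j^\perp,\qquad \fr t_j=\fr p_j^\perp=\fr s_1\cap\dots\cap\fr s_j .
\]
The cocycle identity shows that $\fr k_j^\perp$ is a subalgebra. Hence so are
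$\fr s_j=\fr k_j+\fr k_j^\perp$ and $\fr t_j$.

One of the spaces $\fr z_{j-1},\fr z_j$ is a hyperplane in the other. We call $j$
\emph{rising} if $\fr z_{j-1}\subset\fr z_j$. In this case
$\fr z_j\not\subset\fr k_{j-1}$. There are $n$ rising indices. The space $\fr p_j$
is isotropic of dimension $(j+\dim\fr z_j)/2$, so it is maximal isotropic in
$\fr k_j$. It follows that $\fr p=\fr p_{2n}=\fr t_{2n}$ is a Lagrangian subalgebra
and that
\begin{equation}\label{lattice}
\fr t_j\cap\fr k_j=\fr p\cap\fr k_j=\fr p_j,\qquad \fr t_j+\fr k_j=\fr s_j .
\end{equation}
We use this $\fr p$ in Section 3. Since $[\fr t_j,\fr p_j]\subset\fr p_j$ and
$\omega(\fr t_j,\fr p_j)=0$, the group $\hat T_j$ normalizes $P_j$ in $\hat G$.
Therefore:
\begin{itemize}
\item[$(*)$] the stabilizer in $\hat K_j$ of a point of $\hat X$ over $go$ is
$gP_jg^{-1}$, and it depends only on the coset $gT_j$.
\end{itemize}

Let $Z_j\subset\OO_j\subset\OO$ be the algebras of functions coming from $G/S_j$
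and $G/T_j$. As $K_j$ is normal, the elements of $Z_i$ are $K_j$-invariant for
$i\ge j$. For each rising $j$ choose
\[
y_j\in\fr z_j\setminus\fr k_{j-1},\qquad a_j\in\fr k_{j-1}^\perp,\qquad
\omega(a_j,y_j)=1 .
\]
Then $\fr s_{j-1}=\fr s_j\oplus\C a_j$ and $\fr t_{j-1}=\fr t_j\oplus\C a_j$. Choose
a section $\gamma_j:G/S_{j-1}\to G$ and define $q_j\in Z_j$ by
\begin{equation}\label{q}
gS_j=\gamma_j(gS_{j-1})\,e^{q_ja_j}S_j .
\end{equation}
The $q_i$ with rising $i\le j$ are coordinates on $G/T_j$. For $0\le j\le 2n$ let
$\rho_j:X\to X$ keep these coordinates and replace the other $q_i$ by zero. The
latter are $K_j$-invariant, so $\rho_j$ commutes with $K_j$.

\begin{lemma}\label{split}
Let $h$ be a function on $X$ with values in a group, with $h(o)=1$. Suppose that for
all $j$ and $k\in K_j$ the ratio $h(kx)h(x)^{-1}$ depends on $x$ only through
$\rho_jx$. Then $h=\prod h_j$, with the product over rising $j$, where
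$h_j(x)=h(\rho_{j-1}x)^{-1}h(\rho_jx)$ is a function on $G/S_j$.
\end{lemma}

\begin{proof}
The product telescopes, because $\rho_j=\rho_{j-1}$ when $j$ is not rising. Under
$x\mapsto kx$, $k\in K_{j-1}$, both $h(\rho_{j-1}x)$ and $h(\rho_jx)$ acquire the
same left factor. So $h_j$ is a $K_{j-1}$-invariant function on $G/T_j$. For rising
$j$ we have $y_j\in\fr t_j$, and (\ref{lattice}) gives
$\fr t_j+\fr k_{j-1}=\fr s_j$.
\end{proof}

\begin{lemma}\label{phase}
There is a phase such that, for all $j$,
\begin{equation}\label{adapted}
b(k,x)=b(k,\rho_jx),\qquad k\in\hat K_j .
\end{equation}
\end{lemma}

\begin{proof}
For $j=2n$ any phase will do. Suppose that the condition holds for all indices
greater than $j$. The difference $d(k,x)=b(k,x)-b(k,\rho_jx)$ satisfies
(\ref{cocycle}) for the action of $K_j$. If $kx=x$, a suitable lift of $k$ fixes the
points of $\hat X$ over $x$. By $(*)$ it also fixes those over $\rho_jx$, so
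$d(k,x)=0$.

The orbits of $K_j$ are the fibres of $X\to G/K_jP$. Let $\Sigma\subset X$ be a
section of this map. Write $x=k(x)s(x)$ with $k(x)\in K_j$, $s(x)\in\Sigma$, and put
$f(x)=d(k(x),s(x))$. This does not depend on the choice of $k(x)$, so
$f(kx)-f(x)=d(k,x)$. The function $f$ vanishes on $\Sigma$ and on $K_jo$, so
$df_o=0$.

By the hypothesis $d(k,x)=d(k,\rho_{j+1}x)$. Hence $f'=f\circ\rho_{j+1}$ also
satisfies $f'(kx)-f'(x)=d(k,x)$ and $df'_o=0$. The phase $\tau-f'$ obeys
(\ref{adapted}) for $j$. The conditions for larger indices persist, because
$f'\in\OO_{j+1}$ and this algebra is stable under $G$.
\end{proof}

From now until the end of Section 5 the phase satisfies (\ref{adapted}).

\begin{lemma}\label{key}
Let $f\in\OO_j[[\hbar]]$ and let $h\in V$ be $K_j$-invariant. Then
\[
\Phi(fh)(x)=\sigma(f)\,\Phi(h)(x)\qquad\text{for }x\in T_jo .
\]
In particular, $\sigma$ is an algebra homomorphism on each $Z_j[[\hbar]]$, and
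\begin{equation}\label{ordered}
\sigma(f_1f_2\cdots f_{2n})=\sigma(f_1)\sigma(f_2)\cdots\sigma(f_{2n}),\qquad
f_j\in Z_j[[\hbar]].
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{adapted}) the functions $\mu_y$, $y\in\fr p_j$, lie in $\OO_j$. They give
coordinates on $G/T_j$. The argument which defined $\sigma$ now shows that
$u=\sigma(f)$ lies in $U'(\fr p_j)$. So $\pi(u)$ commutes with multiplication by
$h$, and $fh=\pi(u)h$. By $(*)$, $v_y$ and $\mu_y$ vanish on $T_jo$ for
$y\in\fr p_j$. On $T_jo$ the intertwining relation therefore reads
$\Phi(\pi(u)h)=u\,\Phi(h)$. At $x=o$ we obtain $\sigma(fh)=\sigma(f)\sigma(h)$,
which gives the remaining assertions.
\end{proof}

\section{Solvable carriers}

In this section sums and products run over the rising indices. We apply
Lemma~\ref{split} twice, to $\beta$ and then to $\Theta$.

For $k\in\hat K_j$ the identity (\ref{cocycle}) gives
\[
\beta(g,kx)-\beta(g,x)=b(gkg^{-1},gx)-b(k,x).
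\]
By (\ref{adapted}) this depends on $x$ only through $\rho_jx$. Hence
\begin{equation}\label{betasum}
\beta=\sum_i\beta_i,\qquad
\beta_i(g,\cdot)=\beta(g,\rho_i\,\cdot)-\beta(g,\rho_{i-1}\,\cdot)\in Z_i .
\end{equation}
Choose coordinates $z_j$ on every $G/S_j$, taking $z_j=(z_{j-1},q_j)$ for rising
$j$. By Lemma~\ref{key}, $\bz_j=\sigma(z_j)$ is a family of commuting elements. Put
$g(t)=\prod_ie^{t_ia_i}$, so that $t\mapsto g(t)o$ is a chart on $X$, and write
$\beta_i(g(t),x)$ as $\beta_i(t,z_i)$. Then (\ref{Phi}) and (\ref{ordered}) give
\begin{equation}\label{Theta}
\Theta(g(t)o)=\prod_ie^{t_ia_i}\;\prod_i\exp\{-\hbar^{-1}\beta_i(t,\bz_i)\}.
\end{equation}
It remains to apply $\sigma$ to the variables $t$. They do not lie in a single
$Z_j$, and the next statement overcomes this difficulty.

\begin{proposition}\label{Thetasplit}
We have $\Theta=\prod_j\Theta_j$, where
$\Theta_j(x)=\Theta(\rho_{j-1}x)^{-1}\Theta(\rho_jx)$ is a function on $G/S_j$.
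\end{proposition}

\begin{proof}
Fix any $j$ and write $\beta=\beta'+\beta''$ with $\beta'(g,x)=\beta(g,\rho_jx)$. By
(\ref{betasum}), $\beta''(g,\cdot)$ is $K_j$-invariant. For $k\in\hat K_j$,
\[
\beta''(kg,x)-\beta''(g,x)=b(k,gx)-b(k,g\rho_jx)=0,
\]
since $gx$ and $g\rho_jx$ have the same image in $G/T_j$. Now let $x\in T_jo$, so
that $\beta'(g,x)=0$. By (\ref{equiv}) and Lemma~\ref{key},
\[
\Theta(gx)=\Big[g\,\sigma\big(e^{-\beta'(g,\cdot)/\hbar}\big)\Big]
\Big[\Phi\big(e^{-\beta''(g,\cdot)/\hbar}\big)(x)\,e^{\beta''(g,x)/\hbar}\Big].
\]
The first bracket does not depend on $x$. The second does not change when $g$ is
replaced by $kg$. So $\Theta(kgx)\Theta(gx)^{-1}$ does not depend on $x\in T_jo$.
The sets $gT_jo$ are the fibres of $\rho_j$, and Lemma~\ref{split} applies.
\end{proof}

For rising $j$ let $x_j(z_j)=\gamma_j(z_{j-1})e^{q_ja_j}o$. This is a section of
$X\to G/S_j$. Denote by $t_j^+(z_j)$ and $t_j^-(z_j)$ the $t$-coordinates of
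$\rho_jx_j(z_j)$ and $\rho_{j-1}x_j(z_j)$. For a commuting family
$\mathbf t=(\mathbf t_i)$ in $\hbar U[[\hbar]]$ put
\[
\mathcal E(\mathbf t)=\prod_i\exp\{a_i\otimes\mathbf t_i\}\;
\prod_i\exp\{-\hbar^{-1}\beta_i(1\otimes\mathbf t,\,\bz_i\otimes1)\}.
\]

\begin{theorem}\label{main}
Let $r$ be a skew solution of the CYBE whose carrier is solvable of dimension $2n$,
and let $j_1<\dots<j_n$ be the rising indices. Then
\begin{equation}\label{result}
\F=\F_{j_n}\cdots\F_{j_2}\F_{j_1},\qquad
\F_j=\mathcal E\big(t_j^+(\bz_j)\big)^{-1}\,\mathcal E\big(t_j^-(\bz_j)\big),
\end{equation}
is a twist which quantizes $r$. The choices can be made so that (\ref{result}) is a
product of at most $4n^2$ elementary factors. If the carrier is nilpotent, they can
be made so that all the exponents are polynomials, that is, elements of
$\hbar\,(U\otimes U)[\hbar]$.
\end{theorem}

\begin{proof}
\emph{The formula.} By Proposition~\ref{Thetasplit} and (\ref{ordered}),
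$J=\prod_j(\id\otimes\sigma)\Theta_j$. We may compute $\Theta_j$ on the section
$x_j$:
\[
\Theta_j=\Theta\big(g(t_j^-(z_j))o\big)^{-1}\,\Theta\big(g(t_j^+(z_j))o\big).
\]
Substitute (\ref{Theta}). Each exponential now has coefficients in $Z_j[[\hbar]]$,
where $\sigma$ is a homomorphism. Thus $J^{-1}$ equals (\ref{result}), and
Proposition~\ref{fusion} proves the first assertion.

\emph{The elements $\bz_j$.} If $j$ is not rising, then $Z_j\subset Z_{j-1}$ and
$\bz_j$ is obtained by substituting $\bz_{j-1}$ in the functions $z_j(z_{j-1})$. Let
$j$ be rising, and write $y=y_j$, $a=a_j$, $q=q_j$, $\gamma=\gamma_j(z_{j-1})$. We
must find $\sigma(q)$. Differentiating (\ref{betasum}) and using $\mu_y\in\OO_j$, we
get
\[
\mu_y=\sum_{i\le j}w_{ji},\qquad w_{ji}=\mu_y\circ\rho_i-\mu_y\circ\rho_{i-1}\in Z_i .
\]
Consider the linear form $\delta(e)=\mu_e(\gamma e^{qa}o)-\mu_e(\gamma o)$ on
$\hat{\fr f}$. The two points have the same image in $G/T_{j-1}$, and their
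coordinates $q_j$ are $q$ and $0$. So $\delta$ vanishes on $\hat{\fr k}_{j-1}$ and
$\delta(y)=w_{jj}$.

Let $\chi_j$ be the character of $G$ on $\fr k_j/\fr k_{j-1}$ and put
$\alpha_j=d\chi_j(a)$. We have
$[a,y]\in\fr k_j\cap\fr t_{j-1}=\C y\oplus\fr p_{j-1}$. In $\hat{\fr f}$ this bracket
is therefore $\alpha_jy+c$ modulo $\fr p_{j-1}$, and $a$ normalizes $\fr p_{j-1}$.
Hence
\[
\Ad(e^{qa})y\equiv\frac{e^{\alpha_jq}-1}{\alpha_j}\,c\pmod{\fr p}.
\]
Evaluate $\delta$ on $\Ad(\gamma e^{qa})y$, using that $\mu_e(go)=0$ for
$e\in\Ad(g)\fr p\subset\hat{\fr f}$. This gives
$\chi_j(\gamma)e^{\alpha_jq}w_{jj}=(1-e^{\alpha_jq})/\alpha_j$. Solve for $q$ and
apply $\sigma$, recalling that $\sigma(\mu_y)=\hbar y$:
\begin{equation}\label{recursion}
\sigma(q_j)=-\frac1{\alpha_j}\ln\Big(1+\alpha_j\,\chi_j(\gamma_j(\bz_{j-1}))
\Big[\hbar y_j-\sum_{i<j}w_{ji}(\bz_i)\Big]\Big).
\end{equation}
For $\alpha_j=0$ these expressions are understood as limits. The square bracket
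equals $\sigma(w_{jj})$, so it commutes with $\bz_{j-1}$. By induction, all $\bz_j$
are elementary as soon as the scalar germs used in the construction are elementary.

\emph{The scalar germs.} By the theorems of Ado and Lie we realize $\hat{\fr f}$ by
upper triangular matrices. Call a map into $\hat G$ elementary if its entries are.
Products, inverses and one-parameter subgroups are elementary. We claim that if
$\fr h$ and $\fr h'=\fr h\oplus\C a$ are subalgebras of $\hat{\fr f}$, and $g$ is an
elementary map into $H'$, then the function $t$ defined by $g\in e^{ta}H$ is
elementary.

Suppose first that $\fr h$ is an ideal of $\fr h'$. Order the matrix positions by
their distance from the diagonal, and take a basis $e_1,\dots,e_d$ of $\fr h'$ whose
first nonzero positions strictly increase. Write $g=\prod e^{s_ie_i}$. The entry of
$g$ in the leading position of $e_1$ is $e^{\kappa s_1}$ or $\kappa s_1$, with
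$\kappa\ne0$. So $s_1$ is elementary, and we continue with $e^{-s_1e_1}g$. As $t$ is
an additive character of $H'$, it is linear in the $s_i$.

If $\fr h$ is not an ideal, then $H'$ acts on the line $H'/H$ through a nonabelian
solvable group. By Lie's classification of actions on a line, this is the group of
affine maps in a suitable coordinate. The coefficients of an affine map are entries
of its adjoint matrix, so they are linear in the entries of $\Ad g$. Thus
$g\cdot0=\kappa(e^{\alpha t}-1)/\alpha$ is elementary, where $\kappa\neq0$ and
$\alpha$ are constants. The claim follows.

Any two nested subalgebras $\fr h\subset\fr h'$ are joined by steps of codimension
one, through the subalgebras $\fr h+(\fr h'\cap\hat{\fr k}_i)$. So each homogeneous
space above has a chart given by a product of one-parameter subgroups, and in this
chart the projection of any elementary map is elementary. Use such charts for the
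sections $\gamma_j$ and $\Sigma$, and for $z_j$ when $j$ is not rising. Then the
$q_j$ are elementary functions of $t$. Conversely, with $g'=\prod_{i<j}e^{t_ia_i}$,
formula (\ref{q}) reads
\[
e^{t_ja_j}S_j=g'^{-1}\gamma_j(g'S_{j-1})e^{q_ja_j}S_j .
\]
So the $t_j$ are elementary functions of $q$, and the maps $\rho_j$ are elementary.

In Lemma~\ref{phase} start from $\tau(e^{sc}g(t)o)=s$. If $s(x)=\gamma o$ with
elementary $\gamma$, the claim, applied with vectors $a$ in $\fr k_j$, gives
$\gamma^{-1}x=k'o$ with elementary $k'\in K_j$. We take $k(x)=\gamma k'\gamma^{-1}$.
The resulting phase is elementary, and so are $\beta_i$, $w_{ji}$, $t_j^\pm$ and
$\chi_j\circ\gamma_j$. Each $\mathcal E$ in (\ref{result}) is thus a product of $2n$
factors (\ref{factor}).

If $\fr f$ is nilpotent, so is $\hat{\fr f}$, and we take strictly upper triangular
matrices. Only the first case of the claim occurs, with entries $\kappa s_1$, and
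all the maps are polynomial. Moreover $\alpha_j=0$ and $\chi_j=1$ in
(\ref{recursion}).
\end{proof}

\section{Parabolic chains for $sl(N)$}

Now let $\fr f=\fr m_N$ be the span of the matrix units $E_{ij}\in gl(N)$ with
$i<N$. Projection along the scalars identifies it with the parabolic subalgebra of
codimension $N-1$ in $sl(N)$. We have $\fr m_N=\fr n\oplus\fr b$, where $\fr n$ is
spanned by the $E_{ij}$ with $i<j$ and $\fr b$ by those with $j\le i<N$. Fix
pairwise distinct numbers $\Lambda_1,\dots,\Lambda_{N-1}$ and put
\[
\omega(x,y)=\lambda([y,x]),\qquad \lambda(E_{ij})=\Lambda_i\delta_{ij}+\delta_{i+1,j},
\qquad L_i=\Lambda_i+i\hbar .
\]
Both $\fr n$ and $\fr b$ are isotropic. For $j\le i$ and $l\le k\le i$ we have
$\omega(E_{j,i+1},E_{kl})=\delta_{ik}\delta_{jl}$. So their pairing is triangular
and $\omega$ is nondegenerate.

Since $H^2(\fr m_N)=H^2(gl(N-1))=0$, every cocycle on $\fr m_N$ comes from a linear
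form. The forms which give nondegenerate cocycles make up a connected set in which
every coadjoint orbit is open. Hence all $r$-matrices with carrier $\fr m_N$,
including that of \cite{GG}, are conjugate to ours.

Define polynomials with coefficients in $U(\fr b)[\hbar]$ by $A_0=1$ and
\begin{equation}\label{A}
A_k(t)=(t-L_k)A_{k-1}(t)+\hbar\sum_{j=1}^kE_{kj}A_{j-1}(t),\qquad k<N .
\end{equation}
We shall see that the coefficients of each $A_k$ commute. Its roots are distinct
modulo $\hbar$, so they are power series in these coefficients, and we can write
\begin{equation}\label{roots}
A_k(t)=\prod_{i=1}^k(t-L_i+\hbar H_{ki}),\qquad H_{ki}\in U(\fr b)[[\hbar]].
\end{equation}
Next put $\phi_i=1+\hbar E_{i,i+1}$. For $a\in\C[\hbar]$ let $\psi_i^a$ be the
automorphism of $U(\fr n)[[\hbar]]$ given by
\[
\psi_i^a(x)=x+a\,[E_{i,i+1},x]\,\phi_i^{-1},\qquad x\in\fr n .
\]
As $(\operatorname{ad}E_{i,i+1})^2\fr n=0$, this is conjugation by
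$\phi_i^{a/\hbar}$ when $a\in\hbar\mathbb Z$. It respects the relations for all $a$,
because they are polynomial in $a$. Set
\[
\phi_{jj}=\phi_j,\qquad
\phi_{ij}=\psi_i^{L_i-L_{i+1}}\psi_{i+1}^{L_i-L_{i+2}}\cdots
\psi_{j-1}^{L_i-L_j}(\phi_j)\quad(i<j<N).
\]
These are finite rational expressions in the generators. They lie in $U'(\fr n)$,
the algebra of power series in $\hbar$ and $\hbar\fr n$. For $0\le m\le k$ put
\[
\mathcal D_{km}=\prod_{i=1}^m\Big(e^{\ln\phi_{im}\otimes H_{ki}}\,
e^{\ln\phi_{i,m-1}\otimes H_{ki}}\cdots e^{\ln\phi_{ii}\otimes H_{ki}}\Big).
\]

\begin{theorem}\label{parab}
The element
\begin{equation}\label{chain}
\F=\F_{N-1}\cdots\F_2\F_1,\qquad \F_k=\mathcal D_{kk}\,\mathcal D_{k,k-1}^{-1},
\end{equation}
is a twist which quantizes the $r$-matrix of $(\fr m_N,\omega)$. The link $\F_k$
consists of $k^2$ exponentials, and every partial product $\F_k\cdots\F_1$ is a
twist, with carrier $\fr m_{k+1}$.
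\end{theorem}

\begin{proof}
The links do not depend on $N$, so the last assertion follows from the first. Apply
Section 3 with $\fr p=\fr b$ and the phase which vanishes on $(\exp\fr n)\,o$. Then
$X=\exp\fr n$, $\Theta(go)=g$ for $g\in\exp\fr n$, and $\pi(\fr n)1=0$. The operators
$\pi'(x)=\pi(x)-\lambda(x)/\hbar$ represent $\fr m_N$. The role of the algebras
$Z_j$ will be played by the centres of $U(gl(k))$, $k<N$, as in the
Gelfand--Tsetlin model of Whittaker modules \cite{GKL}.

\emph{The map $\sigma$.} Consider the Capelli determinants
\[
C_k(t)=\sum_{s\in S_k}\operatorname{sgn}(s)\,c_{k,s(k)}\cdots c_{1,s(1)},\qquad
c_{ij}=(t-i\hbar)\delta_{ij}+\hbar\pi'(E_{ij}).
\]
Their coefficients are images of central elements of $U(gl(k))[\hbar]$
\cite[\S7.1]{M}. (Our form is the transpose of the usual one.) For $j>i$ the entry
$c_{ij}$ commutes with $\pi(gl(i-1))$ and acts on $1$ by $-\delta_{j,i+1}$. Working
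from right to left, we may therefore replace it by this scalar in $C_k(t)1$.
Expansion along the last row then gives (\ref{A}), that is,
$\sigma(C_k(t)1)=A_k(t)$.

A product of $2d$ operators $\hbar\pi(x)$, $x\in\fr f$, maps $V$ into $I^d$. The
coefficients of $C_k(t)-\prod_i(t-L_i)$ are polynomials in such operators without
constant term. So power series in them converge, and
\[
C_k(t)=\prod_{i=1}^k(t-L_i-\theta_{ki}).
\]
The operators $\theta_{ki}$ commute with $\pi(gl(k))$ and with each other for all
$k,i$. Modulo $\hbar$ they are multiplications by functions vanishing at $o$. These
functions are coordinates on $X$. Indeed, the $A_{j-1}$ are monic of distinct
degrees, so (\ref{A}) expresses the coordinates $\mu_{E_{kj}}$ through them. Hence
$f\mapsto f(\theta)1$ is a bijection $\C[[\hbar,\theta]]\to V$.

Suppose that an operator $z$ satisfies $z1=\pi(u)1$ with $u\in U'(\fr b\cap gl(k))$,
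and that $z'$ commutes with $z$ and with $\pi(gl(k))$. Then $zz'1=\pi(u)z'1$, so
$\sigma(zz'1)=\sigma(z1)\sigma(z'1)$. It follows that the coefficients of $A_k$
commute. Writing $\theta_k$ and $H_k$ for the families with first index $k$, we also
get
\begin{equation}\label{GT}
\sigma\big(f_1(\theta_1)\cdots f_{N-1}(\theta_{N-1})1\big)
=f_1(-\hbar H_1)\cdots f_{N-1}(-\hbar H_{N-1}).
\end{equation}

\emph{Reduction to eigenvectors.} Write $\Theta=W(\theta)1$ with
$W\in U(\fr n)[[\hbar,\theta]]$. For a continuous functional
$\eta:V\to\C[[\hbar]]$ and $u\in U'(\fr n)$ put $u*\eta=\eta\circ\pi(Su)$, where $S$
is the antipode. Let $e$ be evaluation at $o$. Since $(x+\pi(x))\Theta=0$ for
$x\in\fr n$, we have $(\id\otimes\,u*e)\Theta=u$. Let $\nu=(\nu_{ki})$ be complex
numbers. Suppose that $\epsilon(u)=1$ and that $\eta=u*e$ satisfies
\begin{equation}\label{eigen}
\eta\circ C_k(t)=\prod_{i=1}^k(t-L_i-\hbar\nu_{ki})\;\eta\qquad(k<N).
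\end{equation}
Then $\eta(1)=1$ and $\eta\circ\theta_{ki}=\hbar\nu_{ki}\eta$, so $W(\hbar\nu)=u$.

\emph{The eigenvectors.} We find $u$ by means of nonintegral powers of root vectors,
a method due to Malikov, Feigin and Fuchs \cite{MFF}. The polynomial functions on
$\exp\fr n$ over $\C((\hbar))$ are stable under $\pi$, because $\Ad g^{-1}$ is
polynomial in $g\in\exp\fr n$. Let $M$ be the dual space, with the action
$x\eta=-\eta\circ\pi'(x)$. Continuous functionals on $V$ embed in $M$, and
$\hbar E_{i,i+1}$ acts on $M$ as $\phi_i*$. As $\pi(\fr n)$ is locally nilpotent on
polynomials, the binomial series $\phi_i^s$ acts on $M$ for all $s\in\C((\hbar))$.
Conjugation by $\phi_i^{a/\hbar}$ induces $\psi_i^a$. We have
\begin{align*}
[E_{jj},\phi_i^s]&=s(\delta_{ji}-\delta_{j,i+1})\phi_i^s,\\
[E_{j+1,j},\phi_i^s]&=\delta_{ij}\,\hbar s\,\phi_i^{s-1}(E_{i+1,i+1}-E_{ii}-s+1)
\end{align*}
for the generators lying in $\fr m_N$. Indeed, these relations hold for positive
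integers $s$, and their matrix elements are polynomial in $s$.

Let $M_k(l_1,\dots,l_k)$ consist of the $\eta\in M$ with $E_{ij}\eta=0$ for
$j<i\le k$ and $E_{ii}\eta=(l_i-i)\eta$ for $i\le k$. Reading the determinant from
the left, we see that $\eta\circ C_k(t)=\prod_i(t-\hbar l_i)\,\eta$ for such $\eta$.
We have $e\in M_{N-1}(l^0)$, where $l_i^0=L_i/\hbar$. By the commutation relations,
the following are bijections between the spaces $M_k(l)$: the operator $\phi_k^s$,
which adds $s$ to $l_k$, and for $i<k$ the operator $\phi_i^{l_{i+1}-l_i}$, which
exchanges $l_i$ and $l_{i+1}$. Move $l_i$ to the last place, add $s$, and move it
back. Thus
\[
\phi_i^{s+l_i-l_{i+1}}\cdots\phi_{k-1}^{s+l_i-l_k}\;\phi_k^s\;
\phi_{k-1}^{l_k-l_i}\cdots\phi_i^{l_{i+1}-l_i}
\]
adds $s$ to $l_i$ and keeps the other entries. If $s\in\C$ and $l_j=l_j^0$ for all
$j\ge i$, this operator equals $\phi_{ii}^s\phi_{i,i+1}^s\cdots\phi_{ik}^s$. Using it
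successively for $i=1,\dots,k$, we find that
\[
D_k(s_1,\dots,s_k)=\phi_{kk}^{s_k}\;
\big(\phi_{k-1,k-1}^{s_{k-1}}\phi_{k-1,k}^{s_{k-1}}\big)\cdots
\big(\phi_{11}^{s_1}\cdots\phi_{1k}^{s_1}\big)
\]
maps $M_k(l^0)$ onto $M_k(l^0+s)$. Put $D_0=1$ and
\[
u_k(\nu_k)=D_{k-1}(\nu_{k1},\dots,\nu_{k,k-1})^{-1}\,D_k(\nu_{k1},\dots,\nu_{kk}).
\]
This element maps $M_k(l^0)$ into $M_{k-1}(l^0)$. Its image satisfies the $k$-th
equation (\ref{eigen}), because $D_{k-1}$ involves only $gl(k)$. For the same reason
$u_1,\dots,u_{k-1}$ preserve that equation. Hence $u=u_1\cdots u_{N-1}$ has the
required properties.

A series in $\hbar,\theta$ is determined by its values at the points
$\theta=\hbar\nu$. So $W=\prod_ku_k(\theta_k/\hbar)$. By (\ref{GT}), $J$ is obtained
by substituting $-1\otimes H_k$ for $\nu_k$ in $\prod_ku_k(\nu_k)$. Its inverse is
(\ref{chain}), and Proposition~\ref{fusion} completes the proof.
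\end{proof}

\section{Examples}

Let $\fr f$ have the basis $B,A,E,H$ with nonzero brackets
\[
[H,E]=E,\quad [H,B]=\tfrac12B,\quad [H,A]=-\tfrac12A,\quad [E,A]=B,
\]
and let $r=A\wedge B+H\wedge E$. The basis, in the given order, defines a sequence
of ideals with rising indices $1$ and $3$. Take $x=e^{q_1A}e^{q_3H}o$ and let $\tau$
vanish at these points. Then $\beta(g(t),\cdot)=0$, $\mu_B=-q_1$ and
$\mu_E=e^{-q_3}-1-q_1^2/2$. Formulas (\ref{result}) and (\ref{recursion}) give
\[
\F=\exp\{H\otimes\ln(1+\hbar E+\tfrac12\hbar^2B^2)\}\,\exp\{\hbar A\otimes B\}.
\]
So nonlinear generators of the kind found in \cite{KL} arise from the sum in
(\ref{recursion}).

For $sl(3)$ put $d=L_1-L_2$. Then $\phi_{12}=\phi_2+d\,\hbar E_{13}\phi_1^{-1}$,
$H_{11}=E_{11}$, $H_{21}+H_{22}=E_{11}+E_{22}$, and
\[
d-\hbar(H_{21}-H_{22})=\sqrt{(d-\hbar E_{11}+\hbar E_{22})^2-4\hbar E_{21}},
\]
with the branch congruent to $d$ modulo $\hbar$. The chain (\ref{chain}) is
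\[
e^{\ln\phi_{12}\otimes H_{21}}\,e^{\ln\phi_1\otimes H_{21}}\,
e^{\ln\phi_2\otimes H_{22}}\,e^{-\ln\phi_1\otimes H_{21}}\cdot
e^{\ln\phi_1\otimes E_{11}} .
\]

A chain of \cite{KLO} is a product of factors $\exp\{\hbar X\otimes Y\}$, with
$X,Y\in U[[\hbar]]$, in which all right partial products are twists. Call such a
product \emph{strict}. Our last two examples show that neither theorem can be
strengthened to give strict products. The second algebra below is a well-known
symplectic filiform algebra \cite{Mil}.

\begin{proposition}
Let $\fr f$ be $\fr m_N$ with $N\ge5$, or the nilpotent algebra with basis
$e_1,\dots,e_6$ and brackets $[e_i,e_j]=(j-i)e_{i+j}$, where $e_k=0$ for $k>6$. There
are $r$-matrices with carrier $\fr f$, and none of them is quantized by a strict
product in $U(\fr f)^{\otimes2}[[\hbar]]$.
\end{proposition}

\begin{proof}
On the second algebra $\omega(e_i,e_j)=(j-i)\delta_{i+j,7}$ is a nondegenerate
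cocycle. A strict product gives solutions $0=r_0,r_1,r_2,\dots$ of the CYBE whose
successive differences have rank at most two. Let $r_k$ be the first nondegenerate
one and $\omega$ its cocycle. The carrier $\fr h$ of $r_{k-1}$ has codimension two
and is complementary to the support of $r_k-r_{k-1}$. So $\omega$ is nondegenerate
on $\fr h$.

A proper subalgebra of $sl(N-1)$ has codimension at least $N-2\ge3$. In the first
case $\fr h$ therefore contains $sl(N-1)$. It meets the irreducible ideal
$\C^{N-1}$, so it contains this ideal too. Then its codimension is at most one, a
contradiction.

In the second case the central element $e_6$ is orthogonal to $[\fr f,\fr f]$.
Together with the cocycle identities for the triples $(1,3,4)$, $(1,2,5)$, $(1,3,5)$
this gives $\omega(e_i,e_j)=0$ for $i+j>7$. By nilpotency
$[\fr i,\fr i]\subset\fr h\subset\fr i$ for some ideal
$\fr i=\langle ae_1+be_2,e_3,\dots,e_6\rangle$ of codimension one. If $a\ne0$, the
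four-dimensional space $\fr h$ contains the isotropic space
$\langle e_4,e_5,e_6\rangle$. If $a=0$, it contains $e_6$ and is orthogonal to
$e_6$. In both cases $\omega$ is degenerate on $\fr h$.
\end{proof}

\section{Conclusions}

Theorems~\ref{main} and~\ref{parab} give finite products for the twists, and hence
for the universal matrices $\mathcal R=\F_{21}\F^{-1}$, for all solvable carriers
and for the mirabolic carriers in $sl(N)$. Both proofs use a sequence of commutative
algebras on which $\sigma$ is multiplicative and along which $\Theta$ factorizes.

We have not proved or disproved that a finite product of this kind exists for an
arbitrary carrier. Proposition~\ref{fusion} applies to all of them: the linear form
on $\hat{\fr f}$ dual to $c$ is regular, so it has a polarization
\cite[1.12.16]{Dix}, whose image in $\fr f$ is a Lagrangian subalgebra. What is
missing is the sequence of commutative algebras. The other Frobenius maximal
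parabolic subalgebras of $sl(N)$ are the natural next case.

\end{document}
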